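# Pricing Asian Options on the Binomial Tree is Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the price of an Asian option, a call on the arithmetic average of a stock price, in the binomial model of Cox, Ross and Rubinstein. Approximation algorithms for this problem have been developed for over thirty years. The known hardness results, however, concern contracts whose payoff rule is part of the input, and they do not exclude an exact polynomial-time algorithm for Asian options. We prove that computing the price of the European-style Asian call is #P-hard. We prove the same for the American-style call, which may be exercised early. Both results hold with volatility and interest rate in prescribed ranges, and with a strike arbitrarily close to the initial stock price. To our knowledge, these are the first hardness results for a standard option on a single stock with independent, identically distributed returns.

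## 1 Introduction

The binomial model [8] is the standard discrete model of option pricing. The price of a plain call or put follows from a recursion with quadratically many states. An Asian option pays on the *average* stock price, which takes exponentially many values, and no exact polynomial-time method is known for it. To our knowledge, it has been open since the 1990s [7] whether the problem is in fact hard. This paper shows that it is.

An instance consists of a number of periods $n$, in unary, and three rationals: an *up factor* $u>1$, a growth factor $R\in(1/u,u)$ for the riskless asset, and a *strike* $K>0$. The stock starts at $S_0=1$. In each period, independently, it is multiplied by $u$ with probability
$$p=\frac{Ru-1}{u^2-1}$$
and by $1/u$ otherwise. Write $A_t=(S_0+\dots+S_t)/(t+1)$. The prices of the *European* and the *American* Asian call are
$$\mathrm{Eur}=R^{-n}\,\mathbb E\big[(A_n-K)^+\big],\qquad \mathrm{Am}=\max_{\tau}\ \mathbb E\big[R^{-\tau}(A_\tau-K)^+\big],$$
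where $\tau\le n$ ranges over stopping times.

Payoffs that depend on the final price, the maximum price or the geometric average lead to polynomially many states. For the arithmetic average, research has turned to approximation. Hull and White [11] interpolate between representative averages, and Chalasani et al. [6] refine the tree for the American case. Aingworth, Motwani and Oldham [1] approximate the European price within $nK/k$ in time $O(kn^2)$, for any $k$; see also [2]. Dai and Lyuu [9] obtain an exact subexponential algorithm by replacing the binomial tree with a specially designed lattice.

Lower bounds face a basic obstacle. An instance consists of just four numbers, and all periods are alike, so there is no evident place for a reduction to put its gadgets. This leaves the question:

> *Can the price of an Asian option in the binomial model be computed in polynomial time?*

### 1.1 Our Results

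The answer is no, unless every function in #P is computable in polynomial time. The hard instances do not need extreme market parameters. Fix any rationals $\sigma>0$, $r\ge 0$ and $0<\varepsilon<1$, and call an instance *ordinary* if
$$\sigma\le \sqrt n\,\ln u\le 2\sigma,\qquad r\le n(R-1)\le r+\varepsilon,\qquad |K-1|\le\varepsilon .$$
For a one-year contract, these conditions restrict the volatility, the interest rate and the strike.

We show that on ordinary instances it is #P-hard to compute the European price (Theorem 1), to compute the American price (Theorem 2), and to compare either price with a given threshold (Theorem 3). All reductions are Turing reductions. For the European price there is a matching upper bound.

The reductions use an up factor with polynomially many digits, and they read polynomially many digits of the price. Thus they rule out running times polynomial in the *logarithm* of the inverse error. By [1], this cannot be strengthened to inverse polynomial error in the European case.

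### 1.2 Walks, Exercise Policies and Algebraic Up Factors

A *walk* of length $t$ is a sequence of levels $\omega=(h_0,\dots,h_t)$ with $h_0=0$ and $|h_i-h_{i-1}|=1$. It describes the stock prices $S_i=u^{h_i}$. Its *profile* is the Laurent polynomial
$$g_\omega(x)=\sum_{i=0}^t x^{h_i},$$
whose coefficients count the visits to each level. The average price along $\omega$ is $A_\omega=g_\omega(u)/(t+1)$.

An *exercise policy* is a possibly empty set $\mathcal W$ of walks of length at most $n$, none of which extends another. These are the histories at which the holder exercises. The *continuation value* of a walk $\omega$ of length less than $n$ is
$$C_\omega(K)=\max_{\mathcal W}\sum_{\omega'\in\mathcal W}\Big(\frac pR\Big)^{a(\omega')}\Big(\frac{1-p}R\Big)^{b(\omega')}(A_{\omega'}-K).\tag{1}$$
Here $\mathcal W$ ranges over the policies consisting of proper extensions of $\omega$, and $a(\omega')$ and $b(\omega')$ count the up and down steps of $\omega'$ after $\omega$. By backward induction, it is optimal to exercise early at the first $\omega$ with $A_\omega-K>C_\omega(K)$, and otherwise to collect $(A_n-K)^+$ at time $n$.

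We first analyze an irrational up factor $\alpha$, and round it at the end. The combinatorial input is stored in the minimal polynomial of $\alpha$. We need the following form of Liouville's inequality, proved in Appendix A.1. We write $\|Q\|$ for the sum of the absolute values of the coefficients of $Q$.

**Fact 1.** *Let $f\in\mathbb Z[x]$ be irreducible, with a root $\alpha\in(1,2]$, and let $\deg f\le k$ and $\|f\|\le 2^k$. Let $Q$ be an integer Laurent polynomial with exponents in $[-k,k]$ and $\|Q\|\le 2^k$. Then $Q(\alpha)=0$ or $|Q(\alpha)|\ge 2^{-3k^2}$.*

### 1.3 Relation to Existing Lower Bounds

First, Chalasani, Jha and Saias [7] prove that pricing an *arbitrary* path-dependent option in the binomial model is #P-hard. This is the closest earlier result. Its reduction chooses the payoff rule, so it does not apply to the fixed Asian payoff. Similarly, the hardness of pricing compound options [3] relies on the freedom to design the contract.

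Second, it is #P-hard to compute tail probabilities of sums of independent two-point random variables [13]. Each variable there carries its own knapsack size. Recent #P-hardness results for two-machine stochastic scheduling [12] and for the prophet secretary problem [15] also give different items different distributions. For two-stage stochastic linear programming a single random variable suffices [5], but then the second-stage program carries the input.

Third, our proof follows the plan that Moseley, Pruhs, Uetz and Zhou [14] use for stochastic scheduling, which in turn builds on [10, 13]. They subtract the costs of nearly identical instances, so that all realizations cancel except for an equiprobable family that is hard to count. They then use a small parameter to control the optimal policy, so that the cancellation survives optimization. We use both steps. Our difference of instances is a butterfly spread, whose use for recovering probabilities from prices is due to Breeden and Litzenberger [4].

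In summary, earlier reductions can assign separate data to each item, clause or constraint. The new ingredients here are an encoding of a graph in a single up factor, and an argument that excludes ties in the exercise decision.

### 1.4 Paper Organization

Section 2 gives the construction and treats the European call. Section 3 adjusts the strike and the interest rate to handle early exercise, and then derives the threshold result. Two routine estimates are deferred to the appendix.

## 2 Hardness of pricing the European call

Constants in asymptotic notation may depend on $\sigma$, $r$ and $\varepsilon$. We reduce from the following problem, which is #P-hard by Valiant's theorem [16].

**Definition 1** (Matching). An instance is a bipartite graph with vertices $1,\dots,2N$ and edges $1,\dots,m$. The task is to compute the number $M$ of perfect matchings.

We may assume $m\ge N$, as otherwise $M=0$. Adding isolated edges does not change $M$, so we may also assume that $m$ exceeds any given constant. All estimates below are for sufficiently large $m$.

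The next lemma will let us round irrational parameters. It is proved in Appendix A.2.

**Lemma 1.** *For large $n$, every ordinary instance has $u,R\le 2$ and $1/4\le p\le 3/4$. If $(n,u,R,K)$ and $(n,u',R,K')$ are ordinary, with real parameters allowed, then their European prices differ by at most $2^{3n}(|u-u'|+|K-K'|)$. The same holds for their American prices.*

In this section we prove the following.

**Theorem 1.** *Computing the price of a European Asian call is #P-hard, even for ordinary instances with $R=1+r/n$. Conversely, the price of every instance can be computed in polynomial time with one call to a #P oracle.*

### 2.1 Encoding matchings as walks

**Defining the up factor.** Put
$$L=3m+1,\quad D=(2N+2)L,\quad J=D+2m+1,\quad \ell=2m^2+1,\quad c=4m+2\ell .$$
For a vertex $v$, let $F_v(y)=\sum_{e\ni v}y^{m-e}$, and define
$$F(y)=1+c\,y^L-2\sum_{v=1}^{2N}y^{(v+1)L}F_v(y)-2\ell\,y^D .$$

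**Fact 2.** *We have $F(1)=1$, and $f(x)=F(x^3)$ is primitive and irreducible. Moreover, $F$ has a unique positive root $\theta$. It satisfies $\theta^J=1+O(1/m)$ and $\Omega(m^{-4})\le\ln\theta\le O(m^{-3})$.*

*Proof.* Every edge has two endpoints, so the negative coefficients of $F$ sum to $-4m-2\ell=-c$. Hence $F(1)=1$. The constant term of $f$ is $1$, all its other coefficients are even, and its leading coefficient is not divisible by $4$. So $f$ is primitive, and Eisenstein's criterion applied to the reversed polynomial shows that it is irreducible.

The coefficients of $F$ change sign once, so by Descartes' rule there is a unique positive root $\theta$. All negative terms have degree at least $2L$. For $y\ge1$ this gives $F(y)\le 1-cy^L(y^L-1)$, which is negative when $y^L=1+1/c$. Therefore
$$1<\theta^L<1+1/c .$$
This yields $\ln\theta=O(m^{-3})$. Since $J\le(2m+3)L$ and $c\ge 4m^2$, it also yields $\theta^J=1+O(1/m)$. Finally, $F$ falls from $1$ to $0$ on $[1,\theta]$, where $|F'|\le(2c+1)D\theta^D=O(m^4)$. Hence $\theta-1=\Omega(m^{-4})$. ∎

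Our up factor is $\alpha=\theta^{1/3}$, a root of $f$. Bisection computes any polynomial number of its digits in polynomial time.

**Defining the horizon.** Choose $n$ so that $n+1$ is a power of two and
$$1.1\,\sigma\le\sqrt n\,\ln\alpha\le1.9\,\sigma .$$
For $n\ge7$, doubling $n+1$ multiplies $\sqrt n$ by less than $1.5$. So such an $n$ exists, and it can be found from an approximation of $\alpha$. By Fact 2, $\Omega(m^6)\le n\le O(m^8)$.

**Defining the strike.** Let
$$\beta(y)=y^L\pi(y)+\sum_{v=1}^{2N}y^{(v+1)L}\beta_v(y)+2\ell\,y^D\sum_{e=1}^m y^e,\qquad 
\beta_v(y)=2y^m+2m\sum_{\substack{0\le j\le 2m\\ j\ne m}}y^j .$$
The *padding* $\pi$ is any polynomial of degree at most $5$, with nonnegative integer coefficients, for which
$$n=3J+2\beta(1)+2N.\tag{2}$$
Both $n$ and $J$ are odd, and without padding the right-hand side is $O(m^3)$. So paddings exist, and (2) prescribes only the value $\pi(1)$, which is at least $n/4$.

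For a polynomial $B=\sum_{j<J}B_jy^j$ with nonnegative integer coefficients, let $\omega_B$ be the walk that climbs from $0$ to $3J$ and runs through each pair of levels $(3j+1,3j+2)$ exactly $B_j+1$ times. For example, if $B_0=1$ and $B_1=0$, it begins $0,1,2,1,2,3,4,5,6$. Its length is $3J+2B(1)$, and its profile is
$$\sum_{h=0}^{3J}x^h+(x+x^2)B(x^3).\tag{3}$$
Let $\kappa$ be the profile of $\omega_\beta$. Our strike is
$$K_0=\frac{\kappa(\alpha)}{n+1}.$$
By (2), $\kappa(1)=n+1-2N$. Hence $1-2N/(n+1)\le K_0\le\theta^J$, and so $K_0=1+O(1/m)$.

We now relate these objects to matchings. For a set $Z$ of edges, write $q_Z=\sum_{e\in Z}y^e$ and $B_Z=\beta+Fq_Z$.

**Lemma 2.** *Let $q\in\mathbb Z[y]$ have degree at most $2m+1$. Then $\beta+Fq$ has nonnegative coefficients if and only if $q=q_Z$ for a matching $Z$. In that case $\deg B_Z\le J-2$ and $B_Z(1)=\beta(1)+|Z|$.*

*Proof.* We have
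$$\beta+Fq=q+y^L(\pi+cq)+\sum_{v=1}^{2N}y^{(v+1)L}(\beta_v-2F_vq)+2\ell\,y^D\Big(\sum_{e=1}^my^e-q\Big).$$
Each of these blocks is a power of $y^L$ times a polynomial of degree less than $L$. So the blocks do not overlap, and each must be nonnegative on its own.

The first and last blocks are both nonnegative exactly when $q=q_Z$ for a set $Z$ of edges. The second block is then nonnegative too. The polynomial $F_vq_Z$ has degree less than $2m$, and its coefficients are at most $m$. Its coefficient of $y^m$ is the number of edges of $Z$ at $v$. Thus the block of $v$ is nonnegative exactly when this number is at most one.

Finally, $\deg B_Z\le D+m\le J-2$, and $B_Z(1)=\beta(1)+|Z|$ because $F(1)=1$. ∎

Call $\omega_{B_Z}$ a *target walk* if $Z$ is a perfect matching. There are exactly $M$ target walks. By (2) and Lemma 2, they have length $n$. They all end at level $3J$, so they all have the same probability
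$$P=p^{(n+3J)/2}(1-p)^{(n-3J)/2}.$$
The next lemma is the core of the reduction. It also covers walks shorter than $n$, which we need in Section 3.

**Lemma 3.** *Let $u=\alpha$, and let $\omega$ be a walk of length $t\le n$. Then $A_\omega=K_0$ if and only if $\omega$ is a target walk.*

*Proof.* By (3), the profile of a target walk differs from $\kappa$ by $(x+x^2)f(x)q_Z(x^3)$. This vanishes at $\alpha$, so the walk has average $K_0$.

Conversely, let $A_\omega=K_0$ and $g=g_\omega$. Write $(t+1)/(n+1)=\nu/\mu$ in lowest terms. Then $\nu\le\mu$, and $\nu$ is odd because $n+1$ is a power of two. The Laurent polynomial $\mu g-\nu\kappa$ vanishes at $\alpha$. By Fact 2 and Gauss's lemma, it is $F(x^3)$ times an integer Laurent polynomial.

Split every Laurent polynomial $Q$ by the residue of the exponent, as $Q(x)=\sum_{i=0}^2x^iQ^{(i)}(x^3)$. We obtain integer Laurent polynomials $q_0,q_1$ with
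$$\mu g^{(0)}-\nu\sum_{j=0}^Jy^j=Fq_0,\qquad \mu g^{(1)}-\nu\Big(\beta+\sum_{j=0}^{J-1}y^j\Big)=Fq_1.\tag{4}$$

Suppose that $\omega$ never reaches level $3J$. Then the left-hand side of the first equation has the odd leading coefficient $-\nu$. This is impossible, as the leading coefficient of $F$ is even. So $\omega$ visits all of the levels $0,3,\dots,3J$.

Since $\mu\ge\nu$, that left-hand side now has nonnegative coefficients. It vanishes at $\theta>0$, so it is zero. Hence $\mu=\nu=1$ and $t=n$. Moreover, $\omega$ visits each of $0,3,\dots,3J$ exactly once, and it visits no other multiple of $3$.

Between its visits to $3j$ and $3j+3$, the walk can therefore only alternate between $3j+1$ and $3j+2$. So it is a walk of the form $\omega_B$, followed by a possibly empty tail within $\{3J-2,3J-1\}$ or within $\{3J+1,3J+2\}$.

It follows that $B'=g^{(1)}-\sum_{j<J}y^j$ is a polynomial of degree at most $J$ with nonnegative coefficients. The second equation in (4) reads $B'=\beta+Fq_1$. Since $F(0)\neq0$, we see that $q_1$ is a polynomial of degree at most $J-D=2m+1$. By Lemma 2, $B'=B_Z$ for a matching $Z$, and $\deg B'\le J-2$.

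Thus level $3J+1$ is never visited, and level $3J-2$ is visited only once. The tail is then empty or a single step to $3J-1$. The latter is impossible, because $n$ is odd and $3J-1$ is even. So $\omega=\omega_{B_Z}$, and comparing its length with (2) gives $|Z|=N$. ∎

### 2.2 Isolating the target walks

Let $R=1+r/n$ and $0<\delta\le2^{-4n^2}$. We compare three ordinary instances, all with horizon $n$, up factor $\alpha$ and growth factor $R$.

**Instance 1** has strike $K_0-\delta$.

**Instance 2** has strike $K_0$.

**Instance 3** has strike $K_0+\delta$.

Denote their European prices by $E_1,E_2,E_3$, and let $\Delta=E_1-2E_2+E_3$. For a walk $\omega$ of length $n$, the same combination of the three payoffs is
$$\Delta(\omega)=(A_\omega-K_0+\delta)^+-2(A_\omega-K_0)^++(A_\omega-K_0-\delta)^+=\big(\delta-|A_\omega-K_0|\big)^+ .$$

**Lemma 4.** *A target walk has $\Delta(\omega)=\delta$. Every other walk of length $n$ has $\Delta(\omega)=0$.*

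*Proof.* The first claim follows from Lemma 3. For any other walk, Lemma 3 shows that $g_\omega-\kappa$ does not vanish at $\alpha$. Fact 1 applies with $k=n$, and gives $|A_\omega-K_0|\ge2^{-3n^2}/(n+1)\ge\delta$. ∎

*Proof of Theorem 1.* Take $\delta=2^{-4n^2}$. By Lemma 4,
$$\Delta=\delta R^{-n}P\cdot M,\tag{5}$$
and by Lemma 1, $\delta R^{-n}P\ge8^{-n}\delta$.

Put $\zeta=2^{-10n}\delta$, and compute rationals $u$ and $K$ of polynomial length within $\zeta$ of $\alpha$ and $K_0$. The three instances with up factor $u$ and strikes $K-\delta$, $K$, $K+\delta$ are ordinary. Suppose that we know their prices, even just up to an additive error $\zeta$. By Lemma 1, we then know $\Delta$ up to an error of
$$4(2^{3n+1}+1)\zeta\le2^{-6n}\delta .$$
Dividing by $\delta R^{-n}P$ gives $M$ up to an error of $2^{-3n}$. Since $M\le2^n$, it suffices to know this divisor to relative error $2^{-2n}$, which takes polynomial time. Rounding to the nearest integer yields $M$.

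For the converse, the price is a sum of $2^n$ nonnegative rationals. They have a common denominator of polynomial length, and each is computable in polynomial time from its walk. The sum of the numerators is therefore a #P function. ∎

## 3 Hardness with early exercise

We now allow the holder to exercise at any time.

**Theorem 2.** *Computing the price of an American Asian call is #P-hard, even for ordinary instances.*

The difficulty is that the three instances might have different optimal policies, which would spoil the cancellation in $\Delta$. We do not determine an optimal policy. Instead, we show that the holder is never close to indifferent before time $n$, so that one policy is optimal for all three strikes. For this we choose the padding with more care and perturb $R$ slightly. Throughout, the up factor is $\alpha$.

Treat the discount factor $\rho=1/R$ as a variable. The weights $p/R$ and $(1-p)/R$ in (1) become
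$$s(\rho)=\frac{\alpha-\rho}{\alpha^2-1},\qquad \bar s(\rho)=\frac{\alpha(\alpha\rho-1)}{\alpha^2-1}.$$
Let $\omega$ be a walk of length less than $n$, and let $\mathcal W$ be a policy consisting of proper extensions of $\omega$. The advantage of exercising at $\omega$ over following $\mathcal W$ is the polynomial
$$\Pi_{\omega,\mathcal W}(\rho)=A_\omega-K_0-\sum_{\omega'\in\mathcal W}s(\rho)^{a(\omega')}\,\bar s(\rho)^{b(\omega')}(A_{\omega'}-K_0).$$

**Lemma 5.** *In polynomial time one can choose the padding $\pi$ so that none of the polynomials $\Pi_{\omega,\mathcal W}$ is identically zero.*

*Proof.* Suppose that $\Pi_{\omega,\mathcal W}\equiv0$, where $\omega$ has length $t<n$ and ends at level $h$. Put $Y=A_\omega-K_0$. By Lemma 3, $Y\ne0$.

At $\rho=1/\alpha$ we have $s=1/\alpha$ and $\bar s=0$, so only extensions without down steps contribute. The policy $\mathcal W$ contains at most one of these, and since $Y\neq0$ it contains exactly one. If this extension $\omega'$ adds $a$ up steps, then $A_{\omega'}-K_0=\alpha^aY$. On the other hand, the definition of the average gives
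$$(t+1+a)(A_{\omega'}-K_0)=(t+1)Y+\sum_{i=1}^a\alpha^{h+i}-aK_0 .$$
Combining the two equations,
$$\lambda Y+K_0=\frac1a\sum_{i=1}^a\alpha^{h+i},\qquad\text{where }\ \lambda=\alpha^a+\frac{(t+1)(\alpha^a-1)}a>1 .$$
At $\rho=\alpha$ we have $s=0$ and $\bar s=\alpha$. The same argument gives some $b\ge1$ with
$$\lambda' Y+K_0=\frac1b\sum_{i=1}^b\alpha^{h-i},\qquad\text{where }\ \lambda'=\alpha^{-b}+\frac{(t+1)(\alpha^{-b}-1)}b<1 .$$
As $\lambda\ne\lambda'$, these two linear equations determine $K_0$ from $(t,h,a,b)$. So $K_0$ belongs to an explicit list of at most $2n^4$ *bad* numbers in $\mathbb Q(\alpha)$. The list does not depend on the padding.

Since $\pi(1)\ge n/4$, there are $\Theta(n^5)$ paddings. If two paddings gave the same $K_0$, their difference would vanish at $\theta$. But $\theta$ has degree $D>5$, so the two would be equal. Hence some padding gives a strike that is not bad. We find one by comparing all these strikes with all bad numbers. After clearing denominators, each comparison is a test of divisibility by $f$. ∎

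Fix this padding, and put
$$k=n^2,\qquad \eta=2^{-4k^2},\qquad \rho_0=\frac n{n+r},\qquad R=\frac1{\rho_0-\eta}.$$
Then $r\le n(R-1)\le r+\varepsilon$, and $R$ has polynomial length.

**Lemma 6.** *For this $R$, every walk $\omega$ of length less than $n$ satisfies $|A_\omega-K_0-C_\omega(K_0)|\ge\eta^{n+1}$.*

*Proof.* By (1), the quantity in question is $|\Pi(\rho_0-\eta)|$ for one of the polynomials $\Pi=\Pi_{\omega,\mathcal W}$. Let $d=O(n)$ be the denominator of $\rho_0$, and let
$$\Lambda=(n+1)!\,d^n(\alpha^2-1)^n .$$
Then $0<\Lambda\le2^k$.

The polynomial $\Lambda\,\Pi(\rho_0-z)$ is a sum of at most $2^n+1$ terms. Up to sign, each is a number $(n+1)!\,(A_{\omega'}-K_0)$ times $n$ factors taken from
$$d(\alpha-\rho_0+z),\qquad d\alpha(\alpha\rho_0-\alpha z-1),\qquad d(\alpha^2-1).$$
These factors are integer polynomials in $\alpha$ and $z$ of norm at most $3d$. Therefore
$$\Lambda\,\Pi(\rho_0-z)=\sum_{i=0}^nQ_i(\alpha)z^i,$$
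where the $Q_i$ are integer Laurent polynomials with exponents in $[-3n,3n]$ and $\|Q_i\|\le2^{O(n\log n)}\le2^k$. In particular, $|Q_i(\alpha)|\le2^{2k}$.

By Lemma 5, there is a least $i$ with $Q_i(\alpha)\ne0$. By Fact 1,
$$\Lambda\,|\Pi(\rho_0-\eta)|\ge\eta^i\big(2^{-3k^2}-2\eta\,2^{2k}\big)\ge\eta^n\,2^{-3k^2-1}.$$
Dividing by $\Lambda\le2^k$ proves the lemma. ∎

It remains to check that early exercise does not remove the walks that we want to count.

**Lemma 7.** *Every proper prefix of a target walk has average less than $K_0$.*

*Proof.* Let the prefix end at a level in $\{3j,3j+1,3j+2\}$, and put $\bar A=(\alpha^{3j+1}+\alpha^{3j+2})/2$. The prefix consists of levels at most $3j$, followed by a possibly empty alternation that starts at $3j+1$. So its average price is below $\bar A$. The rest of the walk is a possibly empty alternation that ends at $3j+2$, followed by levels at least $3j+3$. So its average price is above $\bar A$. The average of the whole walk, which is $K_0$, lies strictly between these two averages. ∎

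*Proof of Theorem 2.* Consider Instances 1, 2 and 3 with the padding and growth factor just chosen, and with $\delta=\eta^{n+1}/4$. Let $\Delta$ now be the second difference of their American prices.

Since $R\ge1$, the weights in (1) sum to at most $1$ over any policy. Hence $A_\omega-K-C_\omega(K)$ changes by at most $2\delta$ when $K$ moves from $K_0$ to $K_0\pm\delta$. By Lemma 6, its sign does not change. So the optimal policy of Section 1.2 exercises early at the same walks in all three instances.

An early exercise at a walk $\omega$ pays $A_\omega-K$. This is linear in $K$, so it contributes nothing to $\Delta$. A walk of length $n$ on which there is no early exercise contributes $R^{-n}\Delta(\omega)$ times its probability. By Lemma 4, this is zero unless it is a target walk. By Lemma 7 and $C_\omega\ge0$, there is no early exercise on a target walk.

Thus (5) holds for the American prices. The number $\delta$ has polynomial length, so we can round $\alpha$ and $K_0$ and recover $M$ as in the proof of Theorem 1. ∎

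Both proofs tolerate a small error in the prices, which gives our last result.

**Theorem 3.** *For both the European and the American Asian call, the following tasks are #P-hard on ordinary instances:*

1. *deciding whether the price is at most a given rational;*
2. *approximating the price within an additive error given in binary.*

*Proof.* The reductions need each of the three prices only within $\zeta=2^{-10n}\delta$, and $\log(1/\zeta)$ is polynomial in $m$. This proves the second claim. All prices lie in $[0,2^n]$, so binary search reaches this accuracy with polynomially many threshold queries. This proves the first. ∎

## Conclusions

Theorem 1 determines the complexity of the European price up to Turing reductions. For the American price a gap remains: backward induction runs in polynomial space, and we do not know whether the problem is PSPACE-hard. Our proof also does not show that an individual exercise decision is hard. Finally, the construction stores the graph in the digits of the up factor. It would be interesting to know whether pricing stays hard when the up factor has only $O(\log n)$ digits.

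## A Deferred Proofs

### A.1 Proof of Fact 1

This is the classical resultant argument.

*Proof.* Suppose that $Q(\alpha)\ne0$. Then $\tilde Q=x^kQ$ is an integer polynomial of some degree $k'\le2k$, and it is coprime to $f$. Let $f$ have leading coefficient $a$ and roots $\alpha=\alpha_1,\dots,\alpha_d$. The resultant $a^{k'}\prod_i\tilde Q(\alpha_i)$ is a nonzero integer.

For each $i$ we have $|\tilde Q(\alpha_i)|\le\|Q\|\max(1,|\alpha_i|)^{k'}$. Landau's inequality states that $|a|\prod_i\max(1,|\alpha_i|)$ is at most the Euclidean norm of the coefficient vector of $f$, and hence at most $\|f\|$. Therefore
$$1\le|\tilde Q(\alpha)|\cdot\|Q\|^{d-1}\|f\|^{2k}\le2^k|Q(\alpha)|\cdot2^{k(k-1)}\,2^{2k^2}=2^{3k^2}|Q(\alpha)|.\qquad∎$$

### A.2 Proof of Lemma 1

*Proof.* In an ordinary instance, $u-1=\Theta(n^{-1/2})$ and $0\le R-1=O(1/n)$. Hence
$$p=\frac1{u+1}+\frac{(R-1)u}{u^2-1}=\frac12+O(n^{-1/2}),\qquad \frac{\partial p}{\partial u}=\frac{R-2up}{u^2-1}=O(\sqrt n).$$
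This gives the first claim.

For fixed $n$ and $R$, the ordinary pairs $(u,K)$ form a rectangle. The value of a fixed exercise policy is a sum of at most $2^n$ terms
$$R^{-t}p^a(1-p)^b(A_\omega-K)^+,\qquad a+b=t\le n .$$
On the rectangle, $A_\omega\le2^n$ and $|\partial A_\omega/\partial u|\le n2^n$. So each term is $O(n^{3/2}2^n)$-Lipschitz in $(u,K)$, and the sum is $2^{3n}$-Lipschitz for large $n$. The European price is one such sum. The American price is a maximum of such sums, so it obeys the same bound. ∎
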